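# Bulk-boundary correspondence for the quench dynamics of Hopf insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench between two-band Hopf insulators carries a $\mathbb Z_2$ invariant $\nu$, the parity of the change in linking number. Its relation to surface dynamics was left as an open problem. We extend $\nu$, and its expression through static invariants, to particle-hole-inversion symmetric systems with any even number of bands, with no need for translation symmetry or vanishing Chern numbers. We then prove that $(-1)^\nu$ is the sign of a determinant fixed by the boundary dynamics. This holds for large centrosymmetric crystals of any shape, with sharp surfaces and arbitrary symmetric surface terms. For $\nu=1$, the echo after one period restores the bulk but nearly reverses the sign of a number of boundary modes that grows at least linearly with the crystal radius. The linear growth is optimal. For a Hopf quench with $\nu=0$, the boundary can be chosen so that every surface state in a prescribed window of the gap stays exactly stationary and no new one appears.

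## I. Introduction

The Hopf insulator is a three-dimensional (3D) two-band insulator whose Bloch vector has a nonzero linking number $\mathcal L$ [1]. This integer is defined in momentum space, and it loses its meaning when bands are added or the unit cell is enlarged. It is therefore unclear how much of it survives at an atomically sharp or disordered surface.

The same difficulty arises out of equilibrium. Using the loop unitary of Ref. [2], Hu, Yang and Zhao [3] assigned an element of $\pi_4(\mathrm{SU}(2))=\mathbb Z_2$ to a quench $H_0\to H$ and showed that

$$\nu=(\mathcal L-\mathcal L_0)\bmod 2. \tag{1}$$

Their derivation assumes two bands, translation symmetry and vanishing Chern numbers. They also found numerically that a surface packet stays localized in one quench with $\nu=0$ and escapes in one with $\nu=1$. They posed the relation between $\nu$ and surface dynamics as an open problem. The later multiband extension of the loop unitary [4] concerns Chern insulators.

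Several boundary results are closely related. Floquet Hopf insulators have protected modes at interfaces that are smooth on the lattice scale [5]. Static Hopf insulators have surface bands with a Chern number and can host hinge modes [6]. Liu, Vafa and Xu [7] identified a particle-hole-inversion symmetry that stabilizes the parity of $\mathcal L$ for more bands. Since a single surface breaks it, they concluded that it protects no edge states. Symmetries that exchange opposite surfaces can, however, protect higher-order boundary modes [8], as formalized for infinite-size limits of crystals in Ref. [9]. To our knowledge, no earlier work recovers $\nu$ from boundary dynamics or bounds the number of modes it forces in a finite crystal.

In this paper we generalize Eq. (1) and solve the boundary problem. The main results are the following.

- Eq. (10) expresses $\nu$ through static indices without the three assumptions above, using only the symmetry of Ref. [7].
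- Eq. (13) recovers $\nu$ from the boundary echo of a finite crystal.
- Eq. (19) bounds the number of boundary modes from below when $\nu=1$.
- Eq. (23) gives the converse for $\nu=0$, and Eq. (25) shows that the size dependence of the bound is optimal.

The mod 2 mechanism goes back to Witten's anomaly and the Hopf term induced by fermions [10]. Our Pfaffian argument adapts the spectral and skew localizers [11].

Sec. II sets up the problem in real space. Sec. III defines the invariant, and Sec. IV relates it to static indices. Sec. V derives the boundary formula. Sec. VI locates and counts the boundary modes. Sec. VII treats surface states in real time, and Sec. VIII concludes.

## II. Hopf insulator in real space

### A. Symmetry

Consider the lattice $\mathbb Z^3+\mathbf a$, with $\mathbf a\in\{0,\frac12\}^3$ and $2N$ orbitals per site. Let $J$ be a real orthogonal orbital matrix with $J^2=-1$, and define the antiunitary operator

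$$(\mathcal S\psi)(x)=J\psi(-x)^*,\qquad \mathcal S^2=-1. \tag{2}$$

We call a Hamiltonian *symmetric* if it anticommutes with $\mathcal S$, and a unitary symmetric if it commutes with $\mathcal S$. Symmetric Hamiltonians generate symmetric evolutions.

For a Bloch Hamiltonian the condition reads $JH(\mathbf k)^*J^{-1}=-H(\mathbf k)$ [7]. With $J=i\sigma_y$ it holds for every $H=\mathbf n(\mathbf k)\cdot\boldsymbol\sigma$. **The symmetry is thus automatic in the setting of Ref. [3].**

An operator is *local* if, for every $n$,

$$\|A_{xy}\|\le C_n(1+|x-y|)^{-n}. \tag{3}$$

All smooth Bloch Hamiltonians are local. Throughout, $H_0$ and $H$ are local and symmetric, with no spectrum in $(-\Delta,\Delta)$. They need not be periodic.

### B. Finite crystals

Let $w\ge0$ satisfy $|w(x)-w(y)|\le2|x-y|$. For local operators we write $A\simeq_wB$ if, for every $n$,

$$\|(A-B)_{xy}\|\le C_n\,[1+|x-y|+w(x)]^{-n}. \tag{4}$$

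Locality and the relation $\simeq_w$ are preserved by sums, products, adjoints, evolution over bounded times, and smooth functions of Hermitian operators. We recall the standard argument.

By the Schur test, Eq. (3) is equivalent to boundedness of all iterated commutators with the position operators. The Leibniz rule then handles products. For the propagator of a possibly time-dependent $A$,

$$[x_j,U_A(t,0)]=-i\int_0^tU_A(t,s)\,[x_j,A(s)]\,U_A(s,0)\,ds,$$

so its iterated commutators grow at most polynomially in $t$. The inequality

$$1+|x-y|+w(x)\le3(1+|x-z|)[1+|z-y|+w(z)]$$

shows that the bound (4) survives adjoints and multiplication by local operators. It therefore holds, with polynomially growing constants, for

$$U_A(t,0)-U_B(t,0)=-i\int_0^tU_A(t,s)\,[A(s)-B(s)]\,U_B(s,0)\,ds.$$

Finally, a smooth function can be cut off outside the spectra and written as $f(A)=\int\tilde f(t)e^{-iAt}dt$, with $\tilde f$ rapidly decreasing.

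A *crystal* is any finite set of sites with $\Lambda=-\Lambda$. Let $d(x)$ be the distance from $x$ to the nearest site outside $\Lambda$, and let $R=d(0)$ be the inner radius. We abbreviate $\simeq_d$ to $\simeq$.

A *termination* of $H$ is a Hermitian operator $\hat H\simeq H$ supported on $\Lambda$. It is symmetric unless stated otherwise. Ordinary open boundary conditions give a termination, and any bounded, local, symmetric term may be added within a fixed depth of the surface. We keep the constants in Eqs. (3) and (4) fixed as $\Lambda$ varies. All constants below are then independent of the size and shape of $\Lambda$.

## III. $\mathbb Z_2$ dynamical invariant in real space

### A. Loop unitary and echo operator

Choose a smooth, real, odd function $f$ that equals $\operatorname{sgn}\varepsilon$ on both bulk spectra. Set $h=f(H)$ and $\hat h=f(\hat H)$, and define $h_0,\hat h_0$ likewise. The loop unitary [2], its counterpart on the crystal, and the *echo operator* are

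$$U(t)=e^{-iht}e^{ih_0t},\qquad \hat U(t)=e^{-i\hat ht}e^{i\hat h_0t},\qquad \mathcal E=\hat U(\pi). \tag{5}$$

For the flat-band models of Ref. [3] one may take $f(\varepsilon)=\varepsilon$. Then $\mathcal E$ is the physical Loschmidt echo operator at the revival time.

Since $h^2=h_0^2=1$, we have $U(0)=U(\pi)=1$. Sec. II B gives $\hat U(t)\simeq U(t)$, and hence $\mathcal E\simeq1$. The echo differs from the identity only near the boundary, up to rapidly decaying tails.

### B. Homotopy invariant

Introduce an auxiliary spin with Pauli matrices $\boldsymbol\tau$, and the on-site projector

$$\Pi(x)=\tfrac12\left(1+\frac{x\cdot\boldsymbol\tau}{|x|}\right). \tag{6}$$

If the origin is a site, set $\Pi(0)=0$. For $x\ne y$,

$$\|\Pi(x)-\Pi(y)\|\le\frac{|x-y|}{\max(|x|,|y|)}. \tag{7}$$

Thus $[\Pi,A]$ is compact for every local $A$. If $V$ is a local unitary, $\Pi V\Pi$ is a Fredholm operator on the range of $\Pi$, since $\Pi V^\dagger\Pi$ inverts it modulo compact operators.

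Let $\mathcal C$ be the tensor product of $\mathcal S$ with time reversal of the auxiliary spin. It reverses both $x$ and $\boldsymbol\tau$, so it commutes with $\Pi$. Moreover $\mathcal C^2=+1$. Operators commuting with $\mathcal C$ have real matrices in an orthonormal basis fixed by $\mathcal C$, and we call them real. In particular, $\Pi V\Pi$ is real for symmetric $V$.

We use the *parity* of a norm-continuous path of real Fredholm operators with invertible endpoints [12]. It takes values in $\mathbb Z_2$ and has these properties:

1. It is invariant under homotopies with fixed endpoints.
2. It is additive under concatenation and direct sums.
3. It vanishes on paths of invertible operators.
4. In finite dimensions, it equals $1$ exactly when the endpoint determinants have opposite signs.

We define

$$\nu=\operatorname{Par}\{\Pi U(t)\Pi\}_{0\le t\le\pi}. \tag{8}$$

## IV. Relation with static invariants

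The operator $F=i\Pi h\Pi$ is real, antisymmetric and Fredholm. For such operators, the kernel dimension modulo 2 is constant under norm-continuous deformations, and in particular under compact perturbations within the class [13]. So each Hamiltonian has an index

$$\mu(H)=\dim\ker(\Pi h\Pi)\bmod2, \tag{9}$$

which is unchanged by local symmetric deformations that keep the gap open. The generalization of Eq. (1) is

$$\boxed{\nu=[\mu(H)-\mu(H_0)]\bmod2.} \tag{10}$$

To prove it, consider $\Pi e^{-iht}e^{ih_0s}\Pi$ on the square $0\le s,t\le\pi$. The diagonal is the path (8). It is homotopic to the side $s=0$ followed by the side $t=\pi$.

On the first side the operator is $\cos t-F\sin t$. On $(\ker F)^\perp$ it is always invertible, because there the spectrum of $F$ is imaginary and bounded away from zero. On $\ker F$ it runs from $1$ to $-1$. This side therefore contributes $\mu(H)$. On the second side the operator is $-(\cos s+F_0\sin s)$, with $F_0=i\Pi h_0\Pi$, and it contributes $\mu(H_0)$. This proves Eq. (10).

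Now suppose that $h=gh_0g^\dagger$ for a local symmetric unitary $g$, and put $T=\Pi g\Pi$. Then $F-TF_0T^\dagger$ is compact. Let $P_X$ project onto $X=\operatorname{ran}T^\dagger=(\ker T)^\perp$, and let $r$ be the kernel dimension of $P_XF_0P_X$ within $X$. Counting kernels in the whole range of $\Pi$ gives

$$\dim\ker TF_0T^\dagger=\dim\ker T^\dagger+r,\qquad \dim\ker P_XF_0P_X=\dim\ker T+r.$$

The first number has parity $\mu(H)$. The second has parity $\mu(H_0)$, since $1-P_X$ has finite rank. Hence

$$\nu=\operatorname{ind}(\Pi g\Pi)\bmod2. \tag{11}$$

For translation-invariant $g$, the odd index theorem [14] states that

$$\operatorname{ind}(\Pi g\Pi)=\pm W_3[g],\qquad W_3[g]=\frac1{24\pi^2}\int_{T^3}\operatorname{Tr}(g^{-1}dg)^3, \tag{12}$$

with a sign fixed by convention.

Such a $g$ exists whenever $H_0$ and $H$ are translation invariant with equal Chern numbers. Indeed, complex bundles over $T^3$ are classified by their rank and first Chern class. There is thus a smooth unitary map $\gamma$ from the occupied bundle of $H_0$ to that of $H$, and we take $g=\gamma+\mathcal S\gamma\mathcal S^{-1}$.

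For two-band Hopf insulators, write $h=g_1\sigma_zg_1^\dagger$ and $h_0=g_0\sigma_zg_0^\dagger$, where $g_{0,1}:T^3\to\mathrm{SU}(2)$. The degrees of these maps are the linking numbers, up to a common sign convention [1]. Taking $g=g_1g_0^\dagger$ reduces Eq. (11) to Eq. (1). Our invariant therefore agrees with that of Ref. [3] in its setting.

## V. Boundary formula for the dynamical invariant

Let $A=\Pi\mathcal E\Pi$, restricted to the range of $\Pi$ over $\Lambda$. This is a finite real matrix. In terms of spin coherent states along $x/|x|$, its blocks are $A_{xy}=\langle\hat x|\hat y\rangle\,\mathcal E_{xy}$. We show that there is a constant $b>0$ such that, for every crystal with $R>b$,

$$\boxed{(-1)^\nu=\operatorname{sgn}\det A.} \tag{13}$$

The left side is defined by the bulk evolution over a whole period. The right side involves only the final echo, which is trivial in the bulk.

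Put $Y(t)=U(t)^\dagger\hat U(t)$. This is a local symmetric unitary, with $Y(0)=1$, $Y(\pi)=\mathcal E$ and $Y(t)\simeq1$. Its commutator with $\Pi$ has blocks

$$[\Pi,Y]_{xy}=(Y-1)_{xy}\otimes[\Pi(x)-\Pi(y)].$$

For $|x|\ge R/2$ we use Eq. (7). For $|x|<R/2$ we use Eq. (4) with $d(x)\ge R/2$. In both cases the block is bounded by $CR^{-1}(1+|x-y|)^{-4}$. The Schur test gives

$$\|[\Pi,Y(t)]\|\le\eta\equiv b/R,\qquad 0\le t\le\pi, \tag{14}$$

which defines $b$.

For a unit vector $\phi$ in the range of $\Pi$, both $\|\Pi Y\phi\|^2$ and $\|\Pi Y^\dagger\phi\|^2$ are at least $1-\eta^2$. So $\Pi Y(t)\Pi$ is invertible for all $t$ when $R>b$.

Now consider $\Pi U(s)Y(t)\Pi$ on the square $0\le s,t\le\pi$. The side $t=0$ has parity $\nu$. The side $s=\pi$ consists of invertible operators and has parity zero. Hence the diagonal, $\Pi\hat U(t)\Pi$, has parity $\nu$. This diagonal is the identity outside $\Lambda$, and on $\Lambda$ it is a finite matrix running from $1$ to $A$. Property 4 gives Eq. (13).

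## VI. Boundary $\pi$-modes of the echo operator

In this section $\nu=1$. Fix a constant $v>0$ such that $\|[\mathbf e\cdot x,\mathcal E]\|\le v$ for all unit vectors $\mathbf e$. By locality, $v$ can be chosen independently of $\Lambda$.

### A. Location of the modes

For every direction $\mathbf e$ and every length $2v\le\ell\le vR/b$, there is a normalized state $\psi$ on $\Lambda$ with

$$\|(\mathcal E+1)\psi\|\le\frac{3v}{\ell},\qquad \|(\mathbf e\cdot x)\psi\|\le\sqrt2\,\ell. \tag{15}$$

For $\ell\gg v$, this state returns from the echo with its sign nearly reversed. It must lie near the boundary, because $\mathcal E\simeq1$. Such states thus occur on every cross section through the center.

To derive Eq. (15), set $\zeta=\mathbf e\cdot x$. The operator $i\zeta$ commutes with $\Pi$ and $\mathcal C$. Therefore

$$B(\lambda,\kappa)=\begin{pmatrix}i\kappa\zeta&A_\lambda\\-A_\lambda^\dagger&-i\kappa\zeta\end{pmatrix},\qquad A_\lambda=A+\lambda, \tag{16}$$

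is a real antisymmetric matrix for real $\lambda,\kappa$. Let $m$ be the size of $A$, and let $\epsilon=(-1)^{m(m-1)/2}$. Then $\operatorname{Pf}B(0,0)=\epsilon\det A$. At fixed $\kappa$, we have $\operatorname{Pf}B\sim\epsilon\lambda^m$ as $\lambda\to+\infty$.

By Eq. (13), $\det A<0$. The Pfaffian must therefore vanish somewhere on the path

$$(\lambda,\kappa):\quad(0,0)\to(0,\kappa_0)\to(+\infty,\kappa_0),\qquad\kappa_0=v/\ell^2.$$

At that point the matrix

$$B^\dagger B=\begin{pmatrix}A_\lambda A_\lambda^\dagger+\kappa^2\zeta^2&-i\kappa[\zeta,A]\\-i\kappa[\zeta,A^\dagger]&A_\lambda^\dagger A_\lambda+\kappa^2\zeta^2\end{pmatrix} \tag{17}$$

is singular. Its off-diagonal part has norm at most $\kappa v$. So one diagonal block has an eigenvalue at most $\kappa v$, with a unit eigenvector $\phi$.

Removing the outer projector from $A_\lambda\phi$ or $A_\lambda^\dagger\phi$ increases the squared norm by at most $\eta^2$. Also $\|(\mathcal E^\dagger+\lambda)\phi\|=\|(\mathcal E+\lambda)\phi\|$, because $\mathcal E$ is unitary. Since $\eta\le v/\ell\le\frac12$, we obtain

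$$\|(\mathcal E+\lambda)\phi\|^2+\kappa^2\|\zeta\phi\|^2\le\kappa v+\eta^2\le\frac{2v^2}{\ell^2}<1. \tag{18}$$

This is impossible at $\lambda=0$, so $\kappa=\kappa_0$.

Let $y=\|(\mathcal E+1)\phi\|^2\le4$. For $\lambda\ge0$,

$$\|(\mathcal E+\lambda)\phi\|^2=(1-\lambda)^2+\lambda y\ge\tfrac14(1+\lambda)^2y\ge\tfrac14y.$$

Hence $\frac14|\mathcal E+1|^2+\kappa_0^2\zeta^2$ has an eigenvalue at most $2v^2/\ell^2$. This operator acts trivially on the auxiliary spin, so it has a physical eigenvector $\psi$ with the same eigenvalue. That vector satisfies Eq. (15).

### B. Number of modes

Let $Q$ project onto the eigenvalues of $\mathcal E$ within distance $\delta$ of $-1$, and let $\mathcal N(\delta)=\operatorname{Tr}Q$. For all sufficiently large $R$,

$$\boxed{\mathcal N(\delta)\ge\frac{\delta R}{1728\,v}\qquad\text{for }\ \frac{24b}{R}\le\delta\le1.} \tag{19}$$

In particular, some eigenphase lies within $O(1/R)$ of $\pi$.

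Apply Eq. (15) with $\ell=24v/\delta$, so that $\|(\mathcal E+1)\psi\|\le\delta/8$. Three components of $\psi$ then have norm at most $1/8$:

- The component $(1-Q)\psi$, by the definition of $Q$.
- The component in $|\zeta|>12\ell$, since $\sqrt2/12<1/8$.
- The component in $|x|<R/2$. Here we use $2\psi=(\mathcal E+1)\psi-(\mathcal E-1)\psi$. For large $R$, the last term has norm at most $1/8$ in this ball.

Let $\chi_{\mathbf e}$ be the indicator of the region $|x|\ge R/2$, $|\zeta|\le12\ell$. The three bounds give $\|\chi_{\mathbf e}Q\psi\|\ge5/8$. Therefore $\operatorname{Tr}(\chi_{\mathbf e}Q)\ge25/64>1/3$ for every $\mathbf e$.

Now average over directions. For fixed $x$, the number $\mathbf e\cdot x$ is uniform on $[-|x|,|x|]$. The average of $\chi_{\mathbf e}(x)$ is thus at most $24\ell/R$. It follows that $24\ell\,\mathcal N(\delta)/R\ge1/3$, which is Eq. (19).

### C. Random surfaces

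The bound survives disorder that is symmetric only on average, in the spirit of Ref. [15]. Add to both terminations a scalar potential $\omega_x$ within a fixed depth of the surface. Let the $\omega_x$ be independent, bounded and identically distributed, with an even distribution. Choose $b$ and $v$ uniformly over all configurations. For fixed $0<\delta\le\frac12$, the disorder average obeys

$$\overline{\mathcal N(2\delta)}\ge\frac{\delta R}{1728\,v}-o(1)\qquad(R\to\infty). \tag{20}$$

To see this, compare with the ensemble in which $\omega_{-x}=-\omega_x$ and distinct antipodal pairs are independent. Each of its members is symmetric and obeys Eq. (19).

Choose a smooth $0\le\Psi\le1$ that equals $1$ on $[0,\delta^2]$ and vanishes beyond $4\delta^2$. The local density $\rho(x)=\operatorname{tr}\Psi(|\mathcal E+1|^2)_{xx}$ satisfies

$$\mathcal N(\delta)\le\sum_x\rho(x)\le\mathcal N(2\delta).$$

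For $|x|<R/2$, it is $O(R^{-n})$ for every $n$ in both ensembles, since $\Psi(4)=0$.

For $|x|\ge R/2$, delete the potential outside the ball of radius $|x|/2$ around $x$. By Sec. II B, with $w$ the distance to the complement of the ball, this changes $\rho(x)$ by $O(|x|^{-n})$. The ball contains no antipodal pair, so the two ensembles have the same distribution inside it. Summing the errors over $x$ gives Eq. (20).

## VII. Time evolution of surface states

Whether a single packet stays at the surface cannot be decided by $\nu$ alone. A termination that decouples the outer layers traps their population for either value of $\nu$. What the invariant decides is whether the surface dynamics as a whole can be left unchanged by the quench.

Fix any window $|\varepsilon|<\Delta'$, with $0<\Delta'<\Delta$. Let $P$ and $P_0$ project onto the eigenstates of $\hat H$ and $\hat H_0$ on $\Lambda$ with energies in this window. These are surface states. We compare their physical evolutions, with no band flattening, through the Hilbert–Schmidt norm

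$$D(t)=\big\|Pe^{-i\hat Ht}-P_0e^{-i\hat H_0t}\big\|_2. \tag{21}$$

In this section we choose $f=\operatorname{sgn}$ everywhere outside the window.

### A. Odd quenches

The smooth function $\Phi(\varepsilon)=1+e^{-i\pi f(\varepsilon)}$ vanishes outside the window. Hence $\Phi(\hat H)=\int\tilde\Phi(t)Pe^{-i\hat Ht}dt$, and similarly for $\hat H_0$. Moreover $\|\Phi(\hat H)-\Phi(\hat H_0)\|_2=\|\mathcal E-1\|_2$. For $\nu=1$ and large $R$, Eq. (19) gives

$$\int|\tilde\Phi(t)|\,D(t)\,dt\ \ge\ \|\mathcal E-1\|_2\ \ge\ \sqrt{\mathcal N(1)}\ \ge\ \sqrt{\frac{R}{1728\,v}}. \tag{22}$$

The weight $\tilde\Phi$ decays rapidly and does not depend on the crystal. For every choice of terminations, the quench must therefore change the surface dynamics.

### B. Even quenches

Let $H_0$ and $H$ be translation invariant with equal Chern numbers, as for any two Hopf insulators. If $\nu=0$, then for **every** termination $\hat H_0$ there is a termination $\hat H$ with

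$$\boxed{P=P_0,\qquad \hat HP=\hat H_0P_0.} \tag{23}$$

Consequently $D(t)=0$ at all times, and $\mathcal E=1$ exactly. The construction has three steps.

*Connecting the bulk bands.* Take the symmetric $g$ of Sec. IV. By Eqs. (11) and (12), $W_3[g]$ is even.

Triple the unit cell along the first axis, with cells centered at $x_1\in3(\mathbb Z+a_1)$. The symmetry keeps the form (2), and there are now at least three occupied bands. Moving sites to their cell centers changes $\Pi$ by a compact operator, and rescaling the axis deforms it continuously. So the index, and with it $W_3[g]$, is unchanged.

On a small ball in the new Brillouin zone, choose two smooth orthonormal occupied states of $H_0$. Let $u_r$ act on them as an $\mathrm{SU}(2)$ map of degree $r$ that equals $1$ near the edge of the ball. Let it act as the identity on all other states. Then $u_r$ commutes with $h_0$, and $W_3[u_r]=r$.

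The partner $\mathcal Su_r\mathcal S^{-1}$ acts on the empty bands. It also has winding number $r$, because complex conjugation preserves $W_3$. With $r=-W_3[g]/2$, the unitary

$$g'=g\,u_r\,\mathcal Su_r\mathcal S^{-1}$$

is symmetric, has $W_3[g']=0$, and satisfies $h=g'h_0g'^\dagger$.

Symmetric Bloch unitaries take values in a compact symplectic group. This group has $\pi_1=\pi_2=0$ and $\pi_3=\mathbb Z$, and maps from $T^3$ into it are classified by $W_3$. So there is a smooth symmetric path $g'_s$ from $1$ to $g'$. Its generator $K_s=i(\partial_sg'_s)g_s'^\dagger$ is a local symmetric Hamiltonian.

*Leaving the surface states fixed.* Choose a smooth real function $p$ with $p=0$ for $\varepsilon\le\Delta'$ and $p=1$ for $\varepsilon\ge\Delta$. Put $Z=p(\hat H_0)+p(-\hat H_0)$. It is supported on $\Lambda$, commutes with $\mathcal S$, and satisfies $Z\simeq1$ and $ZP_0=0$.

Let $V$ be the evolution generated by $ZK_sZ$ for $0\le s\le1$. Then $V$ is symmetric, $V\simeq g'$, and $VP_0=P_0$. Hence $\hat H_1=V\hat H_0V^\dagger$ has exactly the same eigenstates and energies in the window as $\hat H_0$. It is a termination of $H_1=g'H_0g'^\dagger$, whose sign is $h$.

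*Restoring the dispersion.* Choose a smooth, odd, nondecreasing $q$ with $q(\varepsilon)=\varepsilon$ in the window and $q=\Delta$ for $\varepsilon\ge\Delta$. Set $p_\pm=p(\pm\hat H_1)$ and $G=Hh-\Delta\ge0$, and define

$$\hat H=q(\hat H_1)+p_+Gp_+-p_-Gp_-. \tag{24}$$

This operator is supported on $\Lambda$. It is symmetric, since $\mathcal S$ exchanges $p_\pm$ and commutes with $G$. From $p_\pm\simeq(1\pm h)/2$ we get $\hat H\simeq\Delta h+Gh=H$, so it is a termination of $H$.

It is also block diagonal with respect to the spectral subspaces of $\hat H_1$ below, inside and above the window. The middle block equals that of $\hat H_1$. The upper block is at least $\Delta'$, and the lower block is at most $-\Delta'$. This proves Eq. (23).

### C. Optimality

Keep the same bulk assumptions, but let $\nu=1$. Repeat the construction with $g'=gu_r$ and $r=-W_3[g]$. This map is contractible in the special unitary group, for which $W_3$ is again a complete invariant. We obtain a nonsymmetric termination $\hat H'$ that satisfies Eq. (23). The symmetry assumption on the boundary therefore cannot be dropped from Eqs. (13) and (19).

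The image $\hat H''=-\mathcal S\hat H'\mathcal S^{-1}$ also satisfies Eq. (23). With $\theta=(1+\operatorname{sgn}x_3)/2$, the glued operator

$$\hat H=\tfrac12\{\theta,\hat H'\}+\tfrac12\{1-\theta,\hat H''\}$$

is a symmetric termination. It obeys $\hat H\simeq_w\hat H'$ for $w=d+\max(x_3,0)$, and $\hat H\simeq_w\hat H''$ for $w=d+\max(-x_3,0)$.

Both $\hat H'$ and $\hat H''$ have trivial echo, so $\mathcal E\simeq_w1$ with $w=d+|x_3|$. In a cube, only $O(Rj^2)$ sites have $d+|x_3|\le j$. Summing Eq. (4) gives

$$\mathcal N(1)\le\|\mathcal E-1\|_2^2\le CR. \tag{25}$$

The powers of $R$ in Eq. (19) and in the bound on $\|\mathcal E-1\|_2$ in Eq. (22) are thus optimal. For this termination the echo is confined to a loop around the equator, as in a second-order topological phase.

## VIII. Conclusions and discussions

We have extended the dynamical invariant of Hopf insulators, and its relation to static topology, to multiband and nonperiodic systems. We have also shown that it can be read from the boundary echo of a finite crystal. For a quench between Hopf insulators in large crystals, symmetric terminations that preserve the surface dynamics exist if and only if $\nu=0$. This answers the question of Ref. [3].

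The derivations of Eqs. (13), (15) and (19) use only a loop of local symmetric unitaries and a symmetric evolution $\hat U\simeq U$ on the crystal. They therefore also apply to traceless two-band drives whose bulk Floquet operator is the identity. With vanishing weak invariants these loops form two homotopy classes, represented by the constant loop and by an odd quench. Eq. (8) then equals the Floquet invariant of Ref. [5], which is thus seen to force $\pi$-modes at sharp symmetric boundaries.

Our results concern noninteracting particles. They locate and count the boundary modes but do not determine their transport properties. The converse (23) is proved for translation-invariant bulks with equal Chern numbers, and its surface terms decay rapidly but need not have finite range.

## References

[1] J. E. Moore, Y. Ran and X.-G. Wen, Phys. Rev. Lett. **101**, 186805 (2008); D.-L. Deng, S.-T. Wang, C. Shen and L.-M. Duan, Phys. Rev. B **88**, 201105 (2013).

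[2] H. Hu and E. Zhao, *Topological invariants for quantum quench dynamics from unitary evolution*, arXiv:1911.02211.

[3] H. Hu, C. Yang and E. Zhao, *Quench dynamics of Hopf insulators*, arXiv:1912.03436.

[4] *Loop unitary and phase band topological invariant in generic multi-band Chern insulators*, arXiv:2406.09797.

[5] T. Schuster, S. Gazit, J. E. Moore and N. Y. Yao, *Floquet Hopf insulators*, arXiv:1903.02558.

[6] A. Alexandradinata, A. Nelson and A. A. Soluyanov, Phys. Rev. B **103**, 045107 (2021); P. Zhu, T. L. Hughes and A. Alexandradinata, arXiv:2009.08466.

[7] C. Liu, F. Vafa and C. Xu, Phys. Rev. B **95**, 161116 (2017).

[8] M. Geier, L. Trifunovic, M. Hoskam and P. W. Brouwer, Phys. Rev. B **97**, 205135 (2018); E. Khalaf, Phys. Rev. B **97**, 205136 (2018).

[9] D. Polo Ojito, E. Prodan and T. Stoiber, arXiv:2406.04226.

[10] E. Witten, Phys. Lett. B **117**, 324 (1982); A. G. Abanov, Phys. Lett. B **492**, 321 (2000).

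[11] T. A. Loring, Ann. Phys. **356**, 383 (2015); N. Doll and H. Schulz-Baldes, arXiv:2101.09226.

[12] P. M. Fitzpatrick and J. Pejsachowicz, Trans. Amer. Math. Soc. **326**, 281 (1991); N. Doll, H. Schulz-Baldes and N. Waterstraat, arXiv:1812.07780.

[13] M. F. Atiyah and I. M. Singer, Publ. Math. IHÉS **37**, 5 (1969).

[14] E. Prodan and H. Schulz-Baldes, J. Funct. Anal. **271**, 1150 (2016).

[15] I. C. Fulga, B. van Heck, J. M. Edge and A. R. Akhmerov, Phys. Rev. B **89**, 155424 (2014).
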